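# Asymptotic Solution of the Bubble Stage of Inflaton Fragmentation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lattice simulations of preheating with the potential $\frac12m^2\phi^2+\frac12g^2\phi^2\chi^2$ show the inflaton breaking up into bubbles, which form at the peaks of the amplified Gaussian field, expand and collide. We derive this stage from the classical field equations in an expanding universe, at weak coupling and to all orders in the nonlinearity. We treat fluctuations amplified while the resonance parameter lies in $1/2\le q\le3/5$, where the longest waves grow fastest. Through the time at which a point fragments, the fields there are a fixed function of the value and gradient of the Gaussian field at that point. This function solves a deterministic equation in one space dimension, and the error vanishes as $g\to0$. The bubble walls are superluminal level surfaces, the energy density behind them is initially uniform, and the inflaton distribution has a hard edge and square-root singularities. Bubbles of opposite sign collide on the nodal surface of the Gaussian field after a time proportional to $\ln\ln(1/g)$, producing a finite density contrast. When the fastest growth is on a momentum shell, in a static background, we obtain a corresponding limit in which high peaks develop into spherical bubbles.

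## I. Introduction

Inflation leaves the energy of the universe in a homogeneous oscillating field. In many models this condensate is destroyed by parametric resonance. The linear growth of fluctuations is described by Floquet theory [1], the amplified fields can be evolved classically [2], and the late stage is described by wave turbulence [3].

The transition between linear growth and turbulence is known mainly from simulations. Felder and Kofman [4] studied it for

$$V=\tfrac12m^2\phi^2+\tfrac12g^2\phi^2\chi^2 .$$

They found that inflaton lumps grow at the peaks of the Gaussian field $\chi$, saturate, spread and collide. They also found strongly non-Gaussian field distributions, small gradient energy, and a total energy density that stays almost uniform at first. Frolov [5] followed the bubbles into a clumpy state with lognormal density, and Dufaux et al. [6] computed the resulting gravitational waves numerically. Similar lumps arise from Gaussian peaks in tachyonic preheating [7].

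The closest analytic work uses the separate universe approximation, in which gradients are dropped and each point evolves independently [8–10]. In particular, Nambu and Araki [9] expanded the quartic model to third order on superhorizon scales and noted that the time of nonlinearity depends logarithmically on the local amplitude. That approximation comes without an error estimate for the bubble stage, and it cannot describe collisions, where gradients are large. The idea that an unstable field becomes a local function of a Gaussian one is also familiar from phase ordering [11]. Hairer, Lê and Rosati [12] made it rigorous for the dissipative Allen–Cahn equation, whose fronts form on a Gaussian nodal set.

In this paper we obtain one formula, Eq. (16), for the formation, expansion and collision of the bubbles, and prove an error bound for it. The separate universe description is one limit of this formula. The collisions can be controlled, even though the bubble interiors may already be chaotic, because the walls move faster than light. The past light cone of a point that is about to fragment therefore contains almost only linear field.

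In Section II we derive the properties of the linear field that we need. In Section III we solve the nonlinear problem and work out the geometry and statistics of the bubbles. The last section compares the results with simulations and states their limits.

## II. Resonant Growth in Momentum Space

We set $m=1$ and treat the fields classically on the background $a=(t/t_1)^{2/3}$, neglecting metric perturbations. The static case $a\equiv1$ is also allowed. The fields $u=ga^{3/2}\phi$ and $v=ga^{3/2}\chi$ obey

$$\ddot u-a^{-2}\nabla^2u+u+a^{-3}v^2u=0,\qquad \ddot v-a^{-2}\nabla^2v+a^{-3}u^2v=0. \tag{1}$$

We take $t_1$ to be a multiple of $2\pi$ and put $\tau=t-t_1$. The condensate is $u_0=p\sin\tau$, $v=0$. Linear fluctuations of $u$ are free massive waves, and those of $v$ satisfy

$$\ddot v_k+(A-2q\cos2\tau)v_k=0,\qquad A=\lambda+2q,\quad\lambda=\frac{k^2}{a^2},\quad q=\frac{p^2}{4a^3}. \tag{2}$$

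Let $\mu(\lambda,q)\ge0$ be the Floquet exponent of (2) with $\lambda$ and $q$ frozen.

We start the evolution at $\tau=-T$ and study the limit $T\to\infty$. Below, $C$ and $c$ denote positive constants independent of $T$. We make three assumptions.

**(a)** For $-T\le\tau\le0$ we have $1/2\le q\le3/5$. This implies $|\dot a/a|\le C/T$.

**(b)** The initial fluctuations of $u,v,\dot u,\dot v$ are centered, homogeneous, isotropic and Gaussian. They have a fixed cutoff $k\le\Lambda$ and power spectra at most $\epsilon^2$. The power in the growing Floquet component of $v$, averaged over $k\le T^{-1/2}$, is at least $c\epsilon^2$.

**(c)** At $\tau=0$ the rms amplitude $\sigma$ of the growing component lies between two fixed positive constants. This is our choice of time origin.

Vacuum fluctuations, imposed away from a zero of $u_0$, satisfy (b) with $\epsilon\sim g$. So do previously amplified Gaussian fluctuations whose spectrum has a wide enough maximum at $k=0$.

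*The longest waves grow fastest.* We first show that for $1/2\le q\le3/5$ and $\lambda\ge0$,

$$0.22<\mu(0,q)<0.35,\qquad \mu(\lambda,q)\le\mu(0,q)-c\min(\lambda,1). \tag{3}$$

For frozen parameters, $E=\dot v^2+Av^2$ obeys $\dot E\le2q|\cos2\tau|E/\sqrt A$. Hence

$$\mu\le\frac{2q}{\pi\sqrt A}<0.35 . \tag{4}$$

The instability bands are the intervals $b_n<A<a_n$ between Mathieu characteristic values [13]. The trial function $\cos\tau$ gives $a_1\le1+q$. Gershgorin's bound in the basis $\sin2n\tau$ gives $b_2\ge4-q$. By (4), all bands beyond the first have $\mu<0.21$.

In the first band, write the real growing solution as $e^{\mu\tau}\sum_{n\,\rm odd}c_ne^{in\tau}$ with $c_{-n}=\bar c_n$. Then $-d_nc_n=q(c_{n-2}+c_{n+2})$, where $d_n=n^2-A-\mu^2-2in\mu$. Eliminating $c_3,c_5,\dots$ leaves $Dc_1=q\bar c_1$, so the exponent is determined by

$$|D|=q,\qquad D=A-1+\mu^2+2i\mu+\varrho,\qquad \varrho=\cfrac{q^2}{d_3-\cfrac{q^2}{d_5-\cdots}}. \tag{5}$$

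For $1\le A\le1.6$ and $0\le\mu\le0.35$ we have ${\rm Re}\,d_3>7.27$, and ${\rm Re}\,d_n>23$ for $n\ge5$. Therefore

$${\rm Re}\,\varrho>0,\qquad|\varrho|<0.05,\qquad|\partial_A\varrho|<0.007,\qquad|\partial_\mu\varrho|<0.05 .$$

Since $\varrho$ is real at $\mu=0$, it follows that $1.95\mu\le{\rm Im}\,D\le2.05\mu$. Also ${\rm Re}\,D\ge\mu^2$.

Set $A=2q$. At $\mu=0.22$ we find $|D|^2<(2q-0.9)^2+0.451^2<q^2$, while at $\mu=0.35$ we find $|D|>q$. This proves the first part of (3). For $\mu\ge0.1$,

$$\tfrac12\partial_\mu|D|^2\ge1.95^2\mu>0,\qquad \tfrac12\partial_A|D|^2\ge0.99\mu^2-0.015\mu>0 .$$

So $\partial_\lambda\mu<0$ wherever $\mu\ge0.1$ in the first band, which proves the second part. Both statements persist slightly outside the range of $q$, so we may use them up to $\tau=O(\ln T)$.

*A bound on all modes.* Measure a mode in the norm $[(1+k^2)|v_k|^2+|\dot v_k|^2]^{1/2}$. For any $\eta>0$ and large $T$, the propagator of (2) satisfies

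$$\|G_k(\tau,\tau')\|\le C_\eta\exp\int_{\tau'}^\tau[\mu(\lambda,q)+\eta]\,ds \tag{6}$$

uniformly in $k$. For large $\lambda$ this follows from the energy $\dot v^2+\lambda v^2$ and $\dot\lambda\le0$. For bounded $\lambda$, the frozen propagator over $n$ periods is at most $Cne^{\pi\mu n}$, by the Cayley–Hamilton theorem. Fix $n$ so that $Cn<e^{\pi\eta n/2}$. The true propagator over such a block differs from the frozen one by $O(1/T)$, and multiplying blocks gives (6).

*The Gaussian field.* For $k$ below a small constant $k_0$, the frozen equation has solutions $e^{\pm\mu\tau}f_\pm(\tau)$, with $f_\pm$ antiperiodic and smooth in $\lambda$ and $q$. Expand $(v_k,\dot v_k)$ in the corresponding antiperiodic basis, with coefficients $y_\pm$. Since $\dot\lambda$ and $\dot q$ are $O(1/T)$, we have $\dot y_\pm=\pm\mu y_\pm+O(|y|/T)$.

Put $I_k(\tau)=\int_{-T}^\tau\mu\,ds$ and $z=e^{-I_k}y$. Gronwall's inequality bounds $|z|$ by $C|z(-T)|$. Integrating first the equation for $z_-$ and then the one for $z_+$ gives

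$$|z_-(\tau)|\le C\big(e^{-c(\tau+T)}+T^{-1}\big)|z(-T)|,\qquad z_+(0)=\kappa_kz_+(-T)+O(|z(-T)|/T), \tag{7}$$

with $c\le\kappa_k\le C$. Moreover $|z_+(\tau)-z_+(0)|\le C|\tau|\,|z(-T)|/T$.

We define the Gaussian field $\xi({\bf x})$ by $\xi_{\bf k}=y_+(0)$ for $k\le k_0$, and $\xi_{\bf k}=0$ otherwise. Its variance and correlation length are defined by

$$\sigma^2=\langle\xi^2\rangle,\qquad\langle|\nabla\xi|^2\rangle=3\sigma^2/\ell^2 .$$

By (3) and smoothness, $cTk^2\le I_0(0)-I_k(0)\le CTk^2$. Assumption (b) and Eq. (7) then show that $\sigma^2$ is comparable to $\epsilon^2e^{2I_0(0)}T^{-3/2}$. By (c), $T$ is comparable to $\ln(1/\epsilon)$, and the power spectrum of $\xi$ obeys

$$P_\xi(k)\le CT^{3/2}e^{-cTk^2}. \tag{8}$$

Since the total power is of order one, (8) implies $cT\le\ell^2\le CT$. The amplified field is thus smooth on the Compton scale.

From now on $\mu$ without arguments means $\mu(0,p^2/4)$, and $F(\tau)=e^{\mu\tau}f_+(\tau)$ is the growing solution at these parameters. It satisfies $F(\tau+\pi)=-e^{\pi\mu}F(\tau)$. We write $X\lesssim X'$ if, for every $\eta>0$, the bound $|X|\le T^\eta X'$ holds throughout the stated range with probability tending to one.

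For $|{\bf x}|\le T^2$ and any fixed $K'$, the linear fields satisfy

$$\begin{aligned}
&\nabla^n\xi\lesssim T^{-n/2},\qquad \delta u_L\lesssim T^{3/4}e^{-0.22T},\\
&v_L-F\xi\lesssim T^{-1}e^{\mu\tau}&&(|\tau|\le K'\ln T),\\
&v_L\lesssim T^{3/4}e^{0.22\tau}&&(-T\le\tau\le0).
\end{aligned} \tag{9}$$

The last three bounds also hold for any fixed number of derivatives.

To check (9), consider rms values first. For $k\le k_0$ we have $I_k(\tau)-I_k(0)=\mu\tau+O(k^2|\tau|+\tau^2/T)$. With (7), the rms of $v_k-F\xi_k$ is at most

$$Ce^{\mu\tau}(1+\tau^2)(k^2+T^{-1})\,T^{3/4}e^{-cTk^2}$$

in the range of the second line. Modes with $k>k_0$ are exponentially small in $T$ there, by (3) and (6). Integrating over $k$ gives the second line. The first and third lines follow from (8), from $\epsilon e^{I_0(0)}\le CT^{3/4}$, and from $\mu(0,q)>0.22$. To pass from rms values to suprema, apply Sobolev's inequality on unit space-time cells. The tails are Gaussian and the number of cells is polynomial in $T$, so a union bound costs less than any power $T^\eta$.

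We also need that $\xi$ and $\nabla\xi$ are never both very small. For fixed $K$,

$$(\xi^2+|\nabla\xi|^2)^{-1/2}\lesssim T^{1/2}\qquad(|{\bf x}|\le K\ell). \tag{10}$$

Indeed, $(\xi,\ell\nabla\xi)$ is a nondegenerate Gaussian vector with four components. Suppose its length is below $\rho=T^{-\eta}$ somewhere in the region. By (9) it is then below $2\rho$ on a ball of radius $\ell\rho T^{-\eta/4}$. The expected volume on which this happens is $O(\rho^4\ell^3)$, so the probability is at most $CT^{-\eta/4}+o(1)$.

## III. Fragmentation in Configuration Space

Let $Y=(u-u_0,v,\dot u-\dot u_0,\dot v)$ and write (1) as $\dot Y=LY+N(Y)$, where $N$ contains the quadratic and cubic terms. A superscript $\circ$ refers to the frozen problem with $a=1$.

Fix $K$. Let $\|Y\|_\tau$ be the Sobolev norm, $H^3$ for fields and $H^2$ for velocities, on the ball $|{\bf x}|\le1+2(K-\tau)$. This norm controls the fields and their first derivatives pointwise. The balls shrink faster than signals travel. We may therefore extend data from a ball to all of space, apply (6), and restrict again. Together with the product inequality in $H^3$, this gives

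$$\begin{aligned}
\|G(\tau,\tau')Y\|_\tau&\le Ce^{\Gamma(\tau-\tau')}\|Y\|_{\tau'},\\
\|N(Y)-N(\tilde Y)\|_\tau&\le C(n+n^2)\|Y-\tilde Y\|_\tau,
\end{aligned} \tag{11}$$

where $n=\|Y\|_\tau+\|\tilde Y\|_\tau$ and $\Gamma=0.36$. We put $\gamma=0.2$, so that $\gamma<\mu<\Gamma<2\gamma$.

*From linear to nonlinear solutions.* Call a solution $Y_L^\circ$ of the frozen linear equation a *seed* if it and its spatial derivatives are $O(e^{\gamma\tau})$ in these norms as $\tau\to-\infty$. The following statement is a light-cone version of the weighted estimates used in nonlinear instability theory [14].

**Proposition.** (i) Each seed determines a unique smooth solution $Y^\circ$ of the frozen nonlinear equations, defined for all times, with $\|Y^\circ-Y^\circ_L\|_\tau=O(e^{2\gamma\tau})$.

(ii) Let $\delta$ be small and $e^{-(2\gamma-\Gamma)T}\le\delta$. Suppose that on $-T\le\tau\le K$ the bounds (11) hold, $1/2\le a\le2$, and $|a-1|\le\delta(1+|\tau|)$. Suppose also that a linear solution $Y_L$ satisfies $\|Y_L-Y_L^\circ\|_\tau\le\delta e^{\gamma\tau}$ there. Then the solution of (1) with $Y(-T)=Y_L(-T)$ obeys

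$$\|Y-Y^\circ\|_\tau\le C\delta e^{\gamma\tau}\qquad(-T\le\tau\le K), \tag{12}$$

where $C$ depends only on $K$ and the bounds on the seed.

*Proof.* The correction $Z^\circ=Y^\circ-Y_L^\circ$ must solve

$$Z^\circ(\tau)=\int_{-\infty}^\tau G^\circ(\tau,s)\,N^\circ(Y_L^\circ+Z^\circ)\,ds .$$

Use the norm $\sup_{\tau\le-K_1}e^{-2\gamma\tau}\|Z^\circ\|_\tau$. Because $2\gamma>\Gamma$, the bounds (11) show that the right side maps a large enough ball into itself, with Lipschitz constant $O(e^{-\gamma K_1})$. For large $K_1$ there is a unique fixed point. The same argument works in every higher Sobolev norm.

The solution continues to all later times by the standard argument for cubic wave equations with nonnegative potential [15]. The energy in the cone bounds the $H^1$ norm, hence the $L^6$ norm, and the higher norms then obey linear inequalities. Solutions in different cones agree by uniqueness. This proves (i).

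For (ii), let $\Delta=Y-Y_L-Z^\circ$. Then $\|\Delta\|_{-T}\le Ce^{-2\gamma T}$ and

$$\dot\Delta=L\Delta+(L-L^\circ)Z^\circ+(N-N^\circ)(Y^\circ)+N(Y)-N(Y^\circ).$$

The second and third terms on the right are $O(\delta(1+|\tau|)e^{2\gamma\tau})$. As long as $\|\Delta\|_\tau\le e^{\gamma\tau}$, the last difference is at most $Ce^{\gamma\tau}(\|\Delta\|_\tau+\delta e^{\gamma\tau})$. So $d(\tau)=e^{-\Gamma\tau}\|\Delta\|_\tau$ satisfies

$$d(\tau)\le Ce^{-(2\gamma-\Gamma)T}+C\delta\int_{-\infty}^\tau(1+|s|)e^{(2\gamma-\Gamma)s}ds+C\int_{-T}^\tau e^{\gamma s}d(s)\,ds .$$

Gronwall's inequality gives $d\le C\delta$, independently of $T$. Hence $\|\Delta\|_\tau\le C\delta e^{\gamma\tau}$ for $\tau\le K$. For small $\delta$ the provisional bound on $\Delta$ never fails, and (12) follows. ∎

*The universal front.* The function $v=F(\tau)(\alpha+\beta x_1)$, with $\delta u=0$, is a seed. Let $W=(U,V)(\tau;\alpha,\beta)$ be the value of its nonlinear solution at the origin. By uniqueness and translation invariance, the value at ${\bf x}$ is $W(\tau;\alpha+\beta x_1,\beta)$. Therefore

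$$\ddot U-\beta^2\partial_\alpha^2U+U+V^2U=0,\qquad\ddot V-\beta^2\partial_\alpha^2V+U^2V=0, \tag{13}$$

with $U\to p\sin\tau$ and $V\simeq\alpha F(\tau)$ in the far past. Uniqueness also shows that $U$ is even and $V$ is odd in $\alpha$, and that

$$W(\tau+\pi;\alpha,\beta)=-W(\tau;e^{\pi\mu}\alpha,e^{\pi\mu}\beta). \tag{14}$$

The function $W$ depends on the model only through $p$. We define the local fragmentation time by

$$\tau_f({\bf x})=-\frac1{2\mu}\ln\left(\xi^2+|\nabla\xi|^2\right). \tag{15}$$

**Theorem.** Assume (a)–(c), and fix $K$ and $\eta>0$. With probability tending to one as $T\to\infty$, the solution of (1) satisfies

$$(u,v)(\tau,{\bf x})=W\big(\tau;\,\xi({\bf x}),\,|\nabla\xi({\bf x})|\big)+O(\ell^{-1+\eta}) \tag{16}$$

simultaneously for all $|{\bf x}|\le K\ell$ and all $-T\le\tau\le\tau_f({\bf x})+K$. With the same error, the velocities equal $\partial_\tau W$ and the gradients equal $\partial_\alpha W\,\nabla\xi$.

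*Proof.* Given ${\bf x}_0$, let $\tau_0$ be the multiple of $2\pi$ in $[\tau_f,\tau_f+2\pi)$. Put $s=\tau-\tau_0$, ${\bf y}={\bf x}-{\bf x}_0$, and

$$(\alpha,\boldsymbol\beta)=e^{\mu\tau_0}(\xi,\nabla\xi)({\bf x}_0).$$

Then $1\le\alpha^2+\beta^2<e^{4\pi\mu}$, so the seeds $F(s)(\alpha+\boldsymbol\beta\cdot{\bf y})$ obey uniform bounds. By (9) and (10), $e^{\mu\tau_0}\lesssim T^{1/2}$ and $e^{-\mu\tau_0}\lesssim1$.

For $|\tau|\le K'\ln T$, Eq. (9) and Taylor's theorem give

$$v_L-F(s)(\alpha+\boldsymbol\beta\cdot{\bf y})\lesssim T^{-1}(1+y^2)e^{\mu\tau}\lesssim T^{-1/2}(1+y^2)e^{\mu s},$$

and likewise for derivatives. In the cone $y\le1+2(K-s)$, powers of $y$ and the volume factor are absorbed on replacing $\mu$ by $\gamma$.

For $\tau\le-K'\ln T$, the linear solution and the seed each have norm $\lesssim T^3e^{0.22s}$. For large $K'$ this is below $T^{-1}e^{\gamma s}$. The field $\delta u_L$ is negligible in both ranges. Finally, $|a-1|\le C(|s|+\ln T)/T$.

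The Proposition therefore applies in the variables $(s,{\bf y})$, with $\delta\lesssim T^{-1/2}$ uniformly in ${\bf x}_0$. Evaluate (12) at ${\bf y}=0$, rotate $\boldsymbol\beta$ onto the first axis, and use (14) to undo the time shift. Since $\ell^2$ is comparable to $T$, this gives (16). ∎

The time $\tau_f$ is indeed when a point leaves the condensate. In the shifted variables,

$$(v,\dot v,\nabla v)=(\alpha F,\alpha\dot F,\boldsymbol\beta F)+O(e^{2\gamma s})$$

in the limit, and $2\gamma>\mu$. The deviation from the condensate is thus exponentially small well before $\tau_f$. Within a bounded time of $\tau_f$ it reaches a size independent of $g$. Since $K$ is arbitrary, (16) covers any fixed number of fully nonlinear oscillations after that.

*Formation of the bubbles.* Now fix $\tau$. The maximum of $|\xi|$ on $|{\bf x}|\le K\ell$ is bounded in probability, so (16) applies throughout that region once the constant in the time range is large enough. The Proposition, with $a=1$ and $T\to\infty$, shows that a small $\beta$ changes the solution by $O(\beta)$. Hence

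$$(u,v)=W(\tau;\xi({\bf x}),0)+O(\ell^{-1+\eta}),\qquad\nabla u,\ \nabla v=O(\ell^{-1+\eta}). \tag{17}$$

In this limit every peak of $\xi$, of either sign, is a stationary point of both fields, and the two signs give the same inflaton profile.

At $\beta=0$, Eq. (13) is an ordinary differential equation with a conserved energy. Its value is fixed in the far past:

$$\mathcal E=\tfrac12\big(\dot U^2+\dot V^2+U^2+U^2V^2\big)=\tfrac12p^2 .$$

The total energy density is therefore uniform, although the fields vary by order one. It also follows that $|U|\le p$, so no inflaton lump can differ from the condensate by more than $2p$.

The fixed point construction is analytic in $\alpha$, and its first iteration gives

$$U=p\sin\tau+h(\tau)\,\xi^2+O(\xi^4),\qquad h(\tau)=-p\int_{-\infty}^\tau\sin(\tau-s)\sin s\,F(s)^2\,ds. \tag{18}$$

Here $h(\tau+\pi)=-e^{2\pi\mu}h(\tau)$, which is the familiar doubled growth rate [1].

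*Expansion.* By (14), the fields in (17) repeat their values, up to sign, every half oscillation on the moving surface $|\xi|=\zeta e^{-\mu\tau}$. We take this surface as the bubble wall. Changing the constant $\zeta$ only shifts the time. The bubbles are then the excursion sets $|\xi|>\nu\sigma$, with $\nu=\zeta e^{-\mu\tau}/\sigma$.

The standard formulas for Gaussian excursion sets [16] give the volume fraction, and the wall area and Euler characteristic per unit volume:

$$f={\rm erfc}\frac\nu{\sqrt2},\qquad \mathcal A=\frac{4}{\pi\ell}e^{-\nu^2/2},\qquad \mathcal N=\frac{\nu^2-1}{2\pi^2\ell^3}e^{-\nu^2/2}. \tag{19}$$

At large $\nu$, $\mathcal N$ is the number density of bubbles. In the limit, the local times $\tau_f=-\mu^{-1}\ln|\xi|$ have standard deviation $\pi/(\sqrt8\,\mu)$.

The normal velocity of a wall is $\mu|\xi|/|\nabla\xi|$, which is of order $\mu\nu\ell\gg1$. The wall is therefore not a wave sent out by the peak. It marks the points at which the local resonance has just saturated. Bubbles with the same sign of $\xi$ merge at saddle points of $\xi$, and by (17) these mergers involve no gradient energy at leading order.

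*Field statistics.* By (17), the limiting one-point distribution of the inflaton is that of $U(\tau;\xi,0)$, with $\xi$ a single Gaussian variable. It is supported in $[-p,p]$, so it is not Gaussian at any $\tau$. For $\tau\to-\infty$ at fixed phase, (18) makes it a $\chi^2$ distribution with one degree of freedom, whose kurtosis is $15$.

Except at the isolated zeros of $h$, the points with small $\xi$ contribute a one-sided singularity at the condensate value:

$$P(u)\ge\frac{1+o(1)}{\sqrt{2\pi\sigma^2\,h(\tau)\,(u-p\sin\tau)}},\qquad h(\tau)\,(u-p\sin\tau)\to0^+. \tag{20}$$

Its weight decays as $e^{-\mu\tau}$. When the condensate is at a turning point, this spike lies at the edge of the distribution. Every further nondegenerate extremum of $U$ as a function of $\xi$ adds another such spike. One-sided and multimodal histograms, like those reported in [4], thus follow from (17).

*Collisions.* Bubbles of opposite sign are separated by the nodal surface $\xi=0$, whose area per unit volume is $2/(\pi\ell)$. Around it survives a layer of condensate with thickness of order $e^{-\mu\tau}/|\nabla\xi|$. This layer shrinks to a Compton wavelength, and its walls slow to about the speed of light, at

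$$\tau_f=\frac1\mu\ln\frac1{|\nabla\xi|}=\frac1\mu\ln\ell+O(1)=\frac1{2\mu}\ln\ln\frac1\epsilon+O(1). \tag{21}$$

The $O(1)$ terms refer to typical nodal points. By (10), no point of the region fragments later than $(1+o(1))\mu^{-1}\ln\ell$. Equation (21) is therefore the duration of the bubble stage.

Equation (17) fails in the collision, but (16) still holds, now with $\alpha=0$ and, in the shifted time, $\beta$ of order one. We show that the energy density ceases to be uniform there.

To second order in the seed $\beta x_1F$, the inflaton perturbation is $\beta^2(hx_1^2+h_1)$, where $\ddot h_1+h_1=2h$. The remainder is $O(e^{3\gamma\tau})$ by (11). This is $o(e^{2\mu\tau})$, because in the frozen problem $\gamma$ may be taken arbitrarily close to $\mu$. On the plane $x_1=0$, parity gives $v=\dot v=\partial_1u=0$. The energy density there, including gradients, is

$$\mathcal E-\tfrac12p^2=\beta^2\Big[\tfrac12F^2+p\big(\dot h_1\cos\tau+h_1\sin\tau\big)\Big]+o(e^{2\mu\tau}).$$

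The expression in round brackets has derivative $2h\cos\tau$. Insert (18) and use

$$\int_s^\tau\cos\tau'\,\sin(\tau'-s)\,d\tau'=-\tfrac12(\tau-s)\sin s\qquad(\tau\in\pi\mathbb Z).$$

At the zero crossings of the condensate this gives

$$\mathcal E-\tfrac12p^2=\beta^2e^{2\mu\tau}\left[\tfrac12F(0)^2+p^2\int_{-\infty}^0|s|\sin^2\!s\,F(s)^2\,ds+o(1)\right]. \tag{22}$$

The coefficient is strictly positive. Evaluate (22) at a fixed, sufficiently negative shifted time and apply the Theorem. At every nodal point the energy density then exceeds that of the condensate by a finite fraction, independent of $g$. The gradient energy $\frac12\beta^2F^2$ likewise reaches a finite fraction of the total.

*Resonance on a momentum shell.* The Proposition is not restricted to the range (a). Take $a\equiv1$, any $q>0$, and vacuum data. If the exponent has its unique maximum at $k=0$, with $\partial_\lambda\mu<0$ there, the Theorem holds with the same proof. One only has to take $\gamma$ and $\Gamma$ close to that maximum, and to adjust the signs in (14) for even bands.

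Suppose instead that the unique maximum $\mu_*$ is nondegenerate and lies at $0<k_*<\Lambda$. Choose $\gamma<\mu_*<\Gamma<2\gamma$, and let $F_*$ be the growing solution at $k_*$. Define $\xi_{\bf k}$ as the growing amplitude for $k$ near $k_*$, and impose (c). Then $\epsilon e^{\mu_*T}$ is comparable to $T^{1/4}$, and

$$P_\xi(k)\le CT^{1/2}e^{-cT(k-k_*)^2}.$$

Let $\psi$ be the field obtained from $\xi$ by moving each wave vector radially onto the sphere $k=k_*$. It is Gaussian with covariance $\sigma^2j_0(k_*r)$, and $F_*\psi$ is almost surely a seed.

For $\tau\ge-T/2$, the mode functions of $v_L$ and $F_*\psi$ differ by a relative amount $O(|k-k_*|(1+|{\bf x}|+|\tau|))$, up to factors absorbed by the Gaussian weight. The remaining modes are exponentially small, by (6). The rms of $v_L-F_*\psi$ is therefore at most $CT^{-1/2}(1+|{\bf x}|+|\tau|)e^{\mu_*\tau}$. For $\tau\le-T/2$, both fields have rms at most $CT^{1/4}e^{\mu_*\tau}$.

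Summing over unit time intervals and using Markov's inequality, we may take $\delta=O(T^{-1/2})$ in probability in the Proposition. On any bounded space-time region, the fields thus equal the nonlinear solution seeded by $F_*\psi$, up to $O(T^{-1/2})$ in probability.

Conditioned on $\psi(0)=\nu\sigma$, we have $\psi=\nu\sigma j_0(k_*r)+\psi_\perp$, where the law of $\psi_\perp$ does not depend on $\nu$. Shift time by the multiple of $2\pi$ nearest to $-\mu_*^{-1}\ln\nu$ and apply the Proposition again. The limiting solution is then within $O(1/\nu)$, in probability, of the spherically symmetric solution seeded by a constant of order one times $F_*j_0(k_*r)$. High peaks therefore develop into spherical bubbles, and remain spherical for any fixed time after they saturate.

## IV. Discussion

In the regime studied here the transition out of linear resonance has three parts. First, the peaks of $\xi$ saturate. Next, the saturated regions grow and merge as excursion sets, while the energy density stays uniform. Finally, walls of opposite sign meet on the nodal surface and produce density contrasts on the Compton scale. All three are contained in (16), which reduces the random three-dimensional problem to the Gaussian field $\xi$ and the deterministic equation (13).

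The range (a) is the one in which the simulation of [4] becomes nonlinear. Its parameters, $m=10^{-6}M_p$ and $g=5\times10^{-4}$, together with the amplitude $M_p/(\sqrt{3\pi}\,mt)$, give $q\simeq(81/mt)^2$. So (a) corresponds to $105\le mt\le115$, and the peaks are reported to saturate from $mt\approx110$. Equation (5) with $\varrho\simeq q^2/8$ gives $\mu\simeq0.25$, so the local fragmentation times have a spread of about $4.4/m$. This is consistent with the fluctuations filling the lattice by $mt=124$. The comparison is only indicative, since $T$ is not large in that run.

The result also bears on gravitational waves. The estimate $\rho_{gw}/\rho\sim(RH)^2$ of [4] assumes stresses of order $\rho$ on the bubble scale $R$. By (17), the anisotropic stress is only $O(\ell^{-2+\eta})\rho$ while the bubbles grow and merge. Stresses of order $\rho$ do appear in the nodal collisions, on the scale $1/m$. For bubbles much larger than the Compton wavelength, that estimate should therefore not be applied to the growth stage.

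Several things have not been shown. We have used classical fields with a cutoff on a prescribed background. We have verified assumption (b) for vacuum data imposed in the first band, but we have not proved it for fluctuations evolved from the end of inflation through the higher bands. The error in (16) decreases slowly, roughly as $[\ln(1/g)]^{-1/2}$. Finally, at each point the Theorem extends a fixed, arbitrary time beyond fragmentation, and does not reach developed turbulence. It does supply the state from which turbulence starts, and (19)–(22) can be tested directly on the lattice.
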